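\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vp}{\varphi}
\newcommand{\MC}{\mathcal{C}}
\newcommand{\MO}{\mathcal{O}}
\newcommand{\MN}{\mathcal{N}}
\newcommand{\Ws}{W^{s+}_\rho}

\title{Sharp regularity thresholds for the invariant manifolds of nilpotent parabolic points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the stable curves of a planar $C^r$ map at a fixed point whose differential is a Jordan block with eigenvalue $1$. Earlier results give a $C^r$ curve when $r$ exceeds a bound that grows with the degeneracy of the point. We show that $r\ge3$ always suffices, and we find the exact threshold in the H\"older scale. It is $3-4/(k+1)$ when the dominant nonlinear term is $x^k$. For $C^3$ maps that do not expand area, a sign condition replaces all hypotheses on the Taylor coefficients, so that flat fixed points are included. Counterexamples show that the thresholds are optimal and that the sign condition alone is not sufficient, even for $C^\infty$ maps.
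\end{abstract}

\section{Introduction}

The stable manifold of a hyperbolic fixed point is as smooth as the map, however low that smoothness is. At a parabolic point the existence of such a manifold is decided by nonlinear terms, and the available theorems ask for more derivatives the higher the order of those terms. In this paper we determine how many derivatives are really needed at a nilpotent parabolic point of a planar map.

These points occur at Bogdanov--Takens bifurcations and in one-parameter families of area-preserving maps. In suitable coordinates the map reads
\begin{equation}\label{general}
F(x,y)=\big(x+cy+f_1(x,y),\ y+f_2(x,y)\big),\qquad c>0,
\end{equation}
where $f_1,f_2$ and their first derivatives vanish at the origin. The object of study is the local stable set
\[
\Ws=\{z \mid F^n(z)\in(0,\rho)\times(-\rho,\rho)\ \text{ for all } n\ge0,\ \ F^n(z)\to0\}.
\]

Fontich \cite{Fo} distinguished three cases according to the leading terms $a_kx^k$ and $b_lx^{l-1}y$ of the normal form (see Section \ref{sec-red}). Under sign conditions on $a_k$ and $b_l$, he constructed analytic stable curves for analytic maps and proved that the stable set of a $C^k$ map is a graph. Zhang and Zhang \cite{ZZ} obtained, for $C^\infty$ maps in case 1, a curve of class $C^{[(k+1)/2]}$ up to the fixed point.

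The closest result to ours is due to Cuf\'i-Cabr\'e and Fontich \cite[Theorem 2.7]{CF1}. Using the parameterization method, they prove that a $C^r$ map, $r\ge3$, has a stable curve of class $C^r$ away from the origin under the following restrictions:
\begin{itemize}
\item in case 1, $r\ge 3k/2$;
\item in case 2, $r>k$ and an inequality involving the coefficients, which can force $r$ to be arbitrarily large for fixed $k$;
\item in case 3, $r>2l-1$ and $(r-2l+2)(r-l+1)>l(l-1)$.
\end{itemize}
They leave open whether these restrictions are sharp. Their later work \cite{CF2} treats nilpotent parabolic tori of analytic systems. For fixed points tangent to the identity we refer to McGehee \cite{Mc}, whose motivation came from Celestial Mechanics, and to \cite{BFLM,BFM,JMZ}. For holomorphic maps see \cite{LRRS}.

We remove these restrictions. The curve is $C^r$ for every $r$ for which the relevant Taylor coefficients are defined (Corollary \ref{cor-taylor}). In fact, if the hypotheses are read as asymptotic conditions on the axis $y=0$, the required regularity is an explicit number $r_*<3$ (Theorem \ref{thm-order}), and the result is false at $r_*$ (Theorem \ref{thm-sharp}). We then drop the assumption that the nonlinear terms have a definite order (Theorem \ref{thm-flat}). In particular, at an isolated nilpotent parabolic point of an area-preserving $C^r$ map, $r\ge3$, the set $\Ws$ is either empty or a $C^r$ curve. This fails for every $r<3$.

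Instead of approximating the curve by a Taylor polynomial, we approximate it by the parabolas through three consecutive points of one true orbit. We pull these parabolas back with Hadamard's graph transform, in coordinates scaled to the step of the orbit. The orbit itself comes from a Wa\.zewski-type argument, as in \cite{Mc}. The counterexamples use conjugate points, the obstruction familiar from converse KAM theory \cite{MP}. The exponent $3$ is also the critical one in Herman's work on invariant circles of twist maps \cite{He}.

The results are stated in Section \ref{sec-main}. Section \ref{sec-orbit} constructs the invariant curve through a given orbit. Sections \ref{sec-order} and \ref{sec-flat} prove the existence theorems, and Section \ref{sec-ex} contains the counterexamples. Three technical lemmas are proved in Section \ref{sec-tech}, and we end with some conclusions.

\section{Statement of the main results}\label{sec-main}

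\subsection{Reduced form and notation}\label{sec-red}

As in \cite{CF1}, we replace $y$ by $y+f_1(x,y)/c$. This change is as smooth as $F$ and takes \eqref{general} to the \emph{reduced form}
\begin{equation}\label{red}
F(x,y)=\big(x+cy,\ y+f(x,y)\big),\qquad f(0,0)=0,\quad Df(0,0)=0 .
\end{equation}
We work in a neighborhood of the origin where $F$ is a diffeomorphism onto its image. All hypotheses concern the two functions
\[
g(x)=f(x,0),\qquad h(x)=\partial_yf(x,0).
\]
Orbits are written $z_n=(x_n,y_n)$. A \emph{stable graph} is the graph of a continuous function on some $(0,\rho)$ that is mapped into itself and on which all orbits tend to the origin.

The regularity $r$ is a real number greater than $1$, or $\infty$. For noninteger $r$, $C^r$ denotes the H\"older class. If $t$ is an integer, $|\phi|_t$ is the supremum norm of the derivatives of order $t$. Otherwise it is the H\"older seminorm of exponent $t-[t]$ of the derivatives of order $[t]$. The letter $M$ stands for positive constants that may change from line to line.

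For integer $r$, let $a_kx^k$ and $b_lx^{l-1}$, $2\le k,l\le r$, be the first nonzero terms in the Taylor polynomials of $g$ and $h$. We put $k=\infty$ or $l=\infty$ if there is no such term. The cases of \cite{Fo,CF1} are $k<2l-1$ (case 1), $k=2l-1$ (case 2) and $k>2l-1$ (case 3).

\subsection{Main results}

Let $\sigma,\tau$ be real numbers with $0<\tau\le\sigma-1$, and assume that
\begin{equation}\label{asym}
g(x)=(a+o(1))\,x^{\sigma+\tau},\qquad h(x)=(b+o(1))\,x^{\tau},\qquad x\to0^+,
\end{equation}
where $a$ or $b$ may vanish. Put $\sigma_0=\sigma$ if $\tau=\sigma-1$, and $\sigma_0=0$ otherwise. Define
\[
P(V)=a+bV-c\,\sigma_0V^2,\qquad r_*=1+\frac{2\tau}{\sigma}<3 .
\]

\begin{theorem}\label{thm-order}
Let $F$ be a $C^r$ map of the form \eqref{red} satisfying \eqref{asym}. Assume that $P$ has a root $v<0$ with $P'(v)>0$, and that $r>r_*$. Then, for $\rho$ small, the points of $\Ws$ whose orbits satisfy $y_n/x_n^\sigma\to v$ form the graph over $(0,\rho)$ of a function
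\[
\vp\in C^1[0,\rho)\cap C^r(0,\rho),\qquad \vp(x)=(v+o(1))\,x^\sigma .
\]
If moreover $a>0$ and $r\ge2$, this graph is the whole set $\Ws$.
\end{theorem}

The three cases correspond to $\tau=\sigma-1$ and the following data.
\begin{center}
\renewcommand{\arraystretch}{1.8}
\begin{tabular}{l|c|c|c|c}
 & $\sigma$ & $(a,b)$ & $v$ & $r_*$\\ \hline
case 1, $a_k>0$ & $\frac{k+1}{2}$ & $(a_k,0)$ & $-\sqrt{\frac{2a_k}{c(k+1)}}$ & $3-\frac4{k+1}$\\
case 2, $a_k>0$ & $l$ & $(a_k,b_l)$ & $\frac{b_l-\sqrt{b_l^2+4cla_k}}{2cl}$ & $3-\frac2l$\\
case 3, $b_l<0$ & $l$ & $(0,b_l)$ & $\frac{b_l}{cl}$ & $3-\frac2l$
\end{tabular}
\end{center}

\begin{corollary}\label{cor-taylor}
Let $F$ be a $C^r$ map of the form \eqref{red}, with $r\ge2$ an integer or $\infty$.
\begin{enumerate}
\item[(i)] If $k\le r$ is finite and $a_k>0$, then for $\rho$ small $\Ws$ is the graph of a function in $C^1[0,\rho)\cap C^r(0,\rho)$, whatever $l$ and $b_l$ are.
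\item[(ii)] Assume the sign condition in the table, with $r\ge k$ in cases 1, 2 and $r\ge 2l-1$ in case 3. Let $(d,N)=(2,k)$ in case 1 and $(d,N)=(1,l)$ in cases 2, 3. For every polynomial $R(t)=t+(cv/d)t^N+O(t^{N+1})$ there is a $C^1$ map $H:[0,\rho)\to\R^2$, of class $C^r$ on $(0,\rho)$, such that
\[
F\circ H=H\circ R,\qquad H(t)=\big((1+o(1))\,t^d,\ (v+o(1))\,t^{d\sigma}\big).
\]
\end{enumerate}
\end{corollary}

\begin{remark}
The conditions on $r$ in (ii) only ensure that the Taylor polynomial of $F$ determines the case. The remainders are $o(\cdot)$, rather than the $O(\cdot)$ of \cite{CF1}, because \eqref{asym} contains no rate. Where both results apply, they describe the same curve.

Theorem \ref{thm-order} also covers two situations for which \cite[Section 3]{CF1} gives only formal expansions. One is case 2 with $a_k<0$, $b_l<0$ and $b_l^2+4cla_k>0$. The other is case 3 with $a_k,b_l>0$, where $\sigma=k-l+1$, $\tau=l-1$ and $v=-a_k/b_l$.
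\end{remark}

The next theorem assumes nothing about the order of $g$, which may be flat and need not be monotone.

\begin{theorem}\label{thm-flat}
Let $F$ be a $C^r$ map of the form \eqref{red}, with $r\ge3$. Assume that for some $M$ and all small $x>0$,
\begin{equation}\label{sign}
g(x)>0,\qquad h(x)\le M\sqrt{g(x)} .
\end{equation}
Then, for $\rho$ small, $\Ws$ is the graph of a function in $C^1[0,\rho)\cap C^r(0,\rho)$. If $g>0$ on some $(0,\rho)$, the second condition in \eqref{sign} holds whenever $\det DF\le1$.
\end{theorem}

\begin{corollary}\label{cor-area}
Let $F$ be a $C^r$ map of the form \eqref{red}, $r\ge3$, that preserves a measure with positive $C^1$ density. Assume that the origin is an isolated fixed point, so that $g$ has constant sign for small $x>0$. For $\rho$ small, $\Ws$ is a $C^r$ graph over $(0,\rho)$ if this sign is positive, and is empty if it is negative.
\end{corollary}

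Finally, the hypotheses are sharp in the following sense.

\begin{theorem}\label{thm-sharp}
\begin{enumerate}
\item[(i)] Let $F$ be any map as in Theorem \ref{thm-order}. There is a function $w$ of class $C^{r_*}$ (of class $C^{1,1}$ if $r_*=2$) such that the map obtained by adding $w(x+cy)$ to $f$ still satisfies \eqref{asym}, but has no stable graph $y=(v+o(1))x^\sigma$.
\item[(ii)] For every $r<3$ there is an area-preserving $C^r$ map of the form \eqref{red}, with an isolated fixed point and satisfying \eqref{sign}, such that $\Ws$ is not a stable graph for any small $\rho$.
\item[(iii)] There is a $C^\infty$ map of the form \eqref{red}, with $g(x)>0$ for $x>0$, such that $\Ws$ is not a stable graph for any small $\rho$.
\end{enumerate}
\end{theorem}

\subsection{Unstable manifolds}

After the reflection $y\mapsto-y$, the inverse of \eqref{red} is of the form \eqref{general}. Hence the results apply to its reduced form and give unstable curves of $F$. The half-plane $x<0$ is treated by conjugating with $z\mapsto-z$.

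\section{The invariant curve through an orbit}\label{sec-orbit}

From now on $c=1$. This is achieved by the scaling $y\mapsto cy$, which multiplies $a$ and $v$ by $c$ and changes the height of the box defining $\Ws$. That height plays no role below.

In this section $r$ is finite, and we set
\[
\alpha=\tfrac12\min\{r-1,\,2\}\in(0,1].
\]
Note that $Df$ is $\alpha$-H\"older. Consider an orbit $z_n\to0$ with $x_n>0>y_n$, and write
\[
m_n=\frac{f(z_n)}{y_n}=\frac{y_{n+1}}{y_n}-1,\qquad p_n=\partial_xf(z_n),\qquad q_n=\partial_yf(z_n),\qquad I_n=[x_{n+1},x_n].
\]
We assume that $m_n\to0$, and we discard initial terms of the orbit whenever convenient. Put
\[
\theta_n=\frac{1+m_n}{1+q_n-m_{n+1}},\qquad \omega_n=\frac1{1+m_n}.
\]
Expanding $(f(z_{n+1})-f(z_n))/y_n=m_{n+1}(1+m_n)-m_n$ by Taylor's formula gives
\begin{equation}\label{dm}
(m_{n+1}-m_n)(1+m_n)=p_n+(q_n-m_n)m_n+O(|y_n|^\alpha).
\end{equation}

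\begin{proposition}\label{prop}
Assume that there is a positive sequence $u_n\to0$ such that
\begin{enumerate}
\item[(H1)] $u_{n+1}+|m_{n+1}-m_n|+|y_n|^\alpha=O(u_n)$;
\item[(H2)] $(u_n-\theta_nu_{n+1})/u_n^2\to+\infty$;
\item[(H3)] for every $M$, the products $\prod_{i\le n}\theta_i(1+Mu_i)$ are bounded.
\end{enumerate}
Then the tail of the orbit lies on a stable graph $y=\vp(x)$, and $\vp$ is $C^r$ on each $I_n$. More precisely,
\begin{equation}\label{phin}
\vp(x_n+y_nX)=y_n\big(1+m_nX+\phi_n(X)\big),\qquad \|\phi_n\|_{C^r[0,1]}=O(u_n).
\end{equation}
In particular, $\vp=(1+o(1))y_n$ and $\vp'=m_n+O(u_n)$ on $I_n$.
\end{proposition}

\subsection{The rescaled maps}

Let $\Pi_n(X,Z)=\big(x_n+y_nX,\ y_n(1+m_nX+Z)\big)$, so that $z_n=\Pi_n(0,0)$ and $z_{n+1}=\Pi_n(1,0)$. On the square $Q=[-4,4]^2$, the map $G_n=\Pi_{n+1}^{-1}\circ F\circ\Pi_n$ has the form
\[
G_n(X,Z)=\big(X+\omega_nZ,\ \theta_n^{-1}Z+E_n(X,Z)\big).
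\]
Here $E_n$ differs from $f\circ\Pi_n/y_{n+1}$ by an affine function, and
\[
E_n(0,0)=E_n(1,0)=\partial_ZE_n(0,0)=0 .
\]
Thus $|E_n|_t=O(|y_n|^{t-1})$ for $1<t\le r$. Both partial derivatives of $E_n$ vanish somewhere in $Q$, so $\|E_n\|_{C^1}=O(|y_n|^{\min\{r,2\}-1})$. By (H1),
\begin{equation}\label{E1}
\|E_n\|_{C^1}=O(u_n),\qquad |E_n|_t=O(u_n)\quad(2\le t\le r),\qquad |E_n|_r=O(u_n^2).
\end{equation}
Let $T_n$ be the Taylor polynomial of degree two of $E_n$ at the origin if $r>2$, and let $T_n=0$ if $r\le2$. Its coefficients are $O(u_n)$, and
\begin{equation}\label{E2}
\|E_n-T_n\|_{C^1}=O(|y_n|^{2\alpha})=O(u_n^2).
\end{equation}
Finally, the points $\Pi_n^{-1}(z_{n+i})$, $i=0,1,2$, have abscissae $0$, $1$, $2+m_n$ and lie on the graph of
\[
\kappa_n(X)=\frac{m_{n+1}-m_n}{2+m_n}\,X(X-1).
\]

\subsection{The graph transform and its properties}

In the next two lemmas, (H1) holds, $n$ is large, and $\psi\in C^r[0,1]$ satisfies
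\[
\psi(0)=\psi(1)=0,\qquad |\psi-\kappa_{n+1}|_1\le u_{n+1}.
\]
The constants do not depend on $n$ or $\psi$. The proofs are given in Section \ref{sec-tech}.

\begin{lemma}\label{lem-C1}
The preimage under $G_n$ of the graph of $\psi$ is the graph of a function $\phi\in C^r[0,1]$ with $\phi(0)=\phi(1)=0$. The map $\Psi=\mathrm{id}+\omega_n\phi$ is a diffeomorphism of $[0,1]$, and
\begin{gather}
\psi\circ\Psi=\theta_n^{-1}\phi+E_n(\cdot,\phi),\label{inv}\\
|\phi-\kappa_n|_1\le\theta_n|\psi-\kappa_{n+1}|_1+Mu_n^2 .\label{estC1}
\end{gather}
\end{lemma}

\begin{lemma}\label{lem-Cr}
We have
\begin{equation}\label{estCr}
|\phi|_r\le\theta_n(1+Mu_n)|\psi|_r+Mu_n^2 .
\end{equation}
If $r$ is an integer, then $\phi^{(r)}=\mathcal A\cdot\psi^{(r)}\circ\Psi+\mathcal B$ with $|\mathcal A|\le\theta_n(1+Mu_n)$. For fixed $n$, the functions $\mathcal A$ and $\mathcal B$ are equicontinuous when $|\psi|_r$ stays bounded.
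\end{lemma}

\subsection{Proof of Proposition \ref{prop}}

For $j$ large put $\phi_j^j=\kappa_j$, and for $n<j$ let $\phi_n^j$ be the pull-back of $\phi_{n+1}^j$ by $G_n$. By (H1) there is $M_1\ge1$ with $|\kappa_j|_r\le M_1u_j$ for all $j$. By (H2), \eqref{estC1} and \eqref{estCr}, there is $n_0$ such that backward induction on $n$ gives
\[
|\phi_n^j-\kappa_n|_1\le u_n,\qquad |\phi_n^j|_r\le M_1u_n,\qquad n_0\le n\le j .
\]
In particular all the pull-backs are defined.

For fixed $n$, the derivatives of order $[r]$ of the functions $\phi_n^j$ are equicontinuous. This is clear if $r$ is not an integer. If it is, let
\[
D_n=\lim_{\delta\to0}\ \sup_{j\ge n}\ \sup_{|X-X'|\le\delta}\big|(\phi_n^j)^{(r)}(X)-(\phi_n^j)^{(r)}(X')\big| .
\]
Lemma \ref{lem-Cr} gives $D_n\le\theta_n(1+Mu_n)D_{n+1}$. Since $D_n\le2M_1u_n\to0$, (H3) forces $D_n=0$.

By the Arzel\`a--Ascoli theorem, along a diagonal subsequence of $j$ each $\phi_n^j$ converges in $C^{[r]}$ to a function $\phi_n\in C^r[0,1]$ with the same bounds. The pair $(\phi_n,\phi_{n+1})$ satisfies \eqref{inv}. Hence \eqref{phin} defines a continuous function $\vp$, and $F$ maps its graph over $I_n$ onto its graph over $I_{n+1}$. \qed

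\subsection{Existence of orbits and comparison of graphs}

The following lemma supplies the orbit to which Proposition \ref{prop} is applied.

\begin{lemma}\label{lem-waz}
Let $\sigma\ge1$, $V=y/x^\sigma$, $V_-<V_+\le0$ and $\MC=\{0<x\le\rho_0,\ V_-\le V\le V_+\}$. Assume that $x+y>0$ on $\MC$, that $V\circ F>V_+$ on the upper boundary of $\MC$, and that $V\circ F<V_-$ on the lower one. Then some orbit stays in $\MC$.
\end{lemma}

\begin{proof}
Take a vertical segment across $\MC$. An orbit can leave $\MC$ only with $V>V_+$ or with $V<V_-$. One that first leaves with $V>V_+$ has not touched the lower boundary before, and symmetrically. So the two kinds of exit define disjoint open subsets of the segment. Each contains an endpoint, hence they do not cover the segment.
\end{proof}

Let $y=\vp(x)$ be a Lipschitz stable graph and $\nu=y-\vp(x)$. The invariance equation $\vp(x+\vp(x))=\vp(x)+f(x,\vp(x))$ gives
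\begin{equation}\label{nu}
\nu\circ F=(1+\bar q-\bar\mu)\,\nu .
\end{equation}
Here $\bar q$ is the mean of $\partial_yf(x,\cdot)$ between $\vp(x)$ and $y$, and $\bar\mu$ is the mean of $\vp'$ between $x+\vp(x)$ and $x+y$.

\begin{lemma}\label{lem-glue}
Let $\MO$ be a nonempty class of orbits, defined by a property of their tails, all of which satisfy the hypotheses of Proposition \ref{prop}. Assume that the resulting graphs consist of orbits in $\MO$, and that any two of them agree near $0$. Then, for $\rho$ small, the points of $\Ws$ with orbit in $\MO$ form the graph of a function in $C^1[0,\rho)\cap C^r(0,\rho)$.
\end{lemma}

\begin{proof}
Fix one of the graphs, $y=\vp(x)$, built from an orbit $(z_n)$. Apply Proposition \ref{prop} to the orbit of a point of this graph lying over the interior of some $I_n$. The new graph agrees with the first near $0$ and is $C^r$ around the points $x_n$. Hence $\vp$ is $C^r$ on some $(0,\rho)$. Also $\vp(x)\to0$ and $\vp'(x)\to0$ as $x\to0$.

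Take $\rho$ so small that the graph over $(0,\rho)$ lies in the image of the whole graph. Every orbit in $\MO$ eventually lies on the graph. If the orbit stays in the box defining $\Ws$, then by injectivity of $F$ all its points lie on the graph.
\end{proof}

When $F$ is $C^\infty$ we apply this lemma for every finite $r$. The curve is then $C^r$ near the origin for each $r$, and the iterates of $F^{-1}$ carry this regularity to a fixed interval $(0,\rho)$. We may therefore assume $r<\infty$ in the proofs of Theorems \ref{thm-order} and \ref{thm-flat}.

\section{The case of finite order}\label{sec-order}

\subsection{Proof of Theorem \ref{thm-order}}

Since $r_*<3$, the hypothesis $r>r_*$ says exactly that $\sigma\alpha>\tau$. Let $V=y/x^\sigma$. From $\partial_yf=h(x)+O(|y|^\alpha)$ we get, uniformly for $V$ bounded,
\begin{equation}\label{cusp}
\partial_yf=(b+o(1))x^\tau,\qquad f=(a+bV+o(1))x^{\sigma+\tau}.
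\end{equation}
Moreover $(x+y)^\sigma=x^\sigma\big(1+(\sigma_0V+o(1))x^\tau\big)$, and therefore
\begin{equation}\label{V}
V\circ F=V+(P(V)+o(1))\,x^\tau .
\end{equation}
Let $\MO$ be the class of orbits tending to the origin with $x_n>0$ for large $n$ and $V_n:=V(z_n)\to v$.

\smallskip\noindent\emph{Existence of an orbit.}
Let $J$ be a compact interval on which $P(V)(V-v)>0$ for $V\ne v$. We claim that an orbit tending to the origin, with $x_n>0$ and $V_n\in J$ for large $n$, belongs to $\MO$. Indeed, $\log(x_n/x_{n+1})=O(x_n^\tau)$, so $\sum x_n^\tau=\infty$. If $|V_n-v|\ge\delta'>0$ for a large $n$, then by \eqref{V} the distance $|V_i-v|$ grows by at least a fixed multiple of $x_i^\tau$ at each step $i\ge n$. This is impossible, and the claim follows.

Choose $J=[v-\delta,v+\delta]\subset(-\infty,0)$ of this kind, and let $\MC=\{0<x\le\rho_0,\ V\in J\}$ with $\rho_0$ small. By \eqref{V} and Lemma \ref{lem-waz}, some orbit stays in $\MC$. Every such orbit tends to the origin, hence belongs to $\MO$.

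\smallskip\noindent\emph{The hypotheses of Proposition \ref{prop}.}
Along an orbit in $\MO$, \eqref{cusp} and $P(v)=0$ give
\[
m_n=(\sigma_0v+o(1))x_n^\tau,\qquad q_n=(b+o(1))x_n^\tau,\qquad \theta_n=1-(P'(v)+o(1))x_n^\tau .
\]
Choose $\varepsilon\in(0,\tau)$ such that $(\sigma-\varepsilon)\alpha\ge\tau+\varepsilon$, and put $u_n=x_n^{\tau+\varepsilon}$. Let $t=x_n^{\sigma-\varepsilon}$, so that $t\le x_n$. In the identity
\[
f(x_n+t,y_n)-f(x_n,y_n)=t\,p_n+O(t^{1+\alpha}),
\]
both values of $f$ are $O(x_n^{\sigma+\tau})$ by \eqref{cusp}. Hence $p_n=O(u_n)$. Also $|y_n|^\alpha+x_n^{2\tau}=O(u_n)$, so \eqref{dm} gives (H1). Conditions (H2) and (H3) hold because $u_{n+1}\le u_n$ and $u_n=o(1-\theta_n)$, with $\theta_n<1$.

We obtain a stable graph with
\[
\vp(x)=(v+o(1))x^\sigma,\qquad \vp'(x)=(\sigma_0v+o(1))x^\tau .
\]
All its orbits are in $\MO$.

\smallskip\noindent\emph{Uniqueness.}
Let $\vp_1,\vp_2$ define two such graphs, and apply \eqref{nu} with $\vp=\vp_2$ at the points of the first one. Then $\bar q-\bar\mu=(b-\sigma_0v+o(1))x^\tau$. At each step the quantity $|\nu|/x^\sigma$ is therefore multiplied by $1+(P'(v)+o(1))x^\tau$, which is at least $1$ for small $x$. Since $|\nu|/x^\sigma$ tends to zero along the orbit, it vanishes. Thus $\vp_1=\vp_2$ near $0$, and Lemma \ref{lem-glue} proves the first assertion.

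\smallskip\noindent\emph{The whole stable set.}
Let $a>0$ and $r\ge2$, so that
\begin{equation}\label{tay}
f(x,y)=g(x)+h(x)y+O(y^2).
\end{equation}
If $x>0$ and $y\ge0$ are small, then $y+f(x,y)\ge g(x)+y/2>0$, and $x_n$ does not decrease from then on. Consequently
\begin{equation}\label{neg}
y_n<0\quad\text{along every orbit in }\Ws .
\end{equation}
For such an orbit put $e_n=|y_n|/x_n\in(0,1)$. Suppose that $V_n\le-K$ for some large $n$, where $K$ is a large constant. By \eqref{tay}, $m_n=g(x_n)/y_n+h(x_n)+o(e_n)$. If $\tau=\sigma-1$, the first two terms are $O(e_n/K)$. If $\tau<\sigma-1$, then $b>0$ and their sum is positive. In both cases $m_n\ge-e_n/2$, and so
\[
e_{n+1}=e_n\,\frac{1+m_n}{1-e_n}\ge e_n\Big(1+\frac{e_n}{2}\Big),\qquad |V_{n+1}|=e_{n+1}x_{n+1}^{1-\sigma}\ge|V_n| .
\]
Iterating, $e_n\to\infty$, a contradiction. Therefore $V_n\in[-K,0]$ for large $n$. As $P(0)>0$, the claim above applies with $J=[-K,0]$, and the orbit is in $\MO$. \qed

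\subsection{Proof of Corollary \ref{cor-taylor}}

In all the situations considered, either $r\ge3>r_*$, or $r=k=2$ and $r_*=5/3$.

Part (i) follows from Theorem \ref{thm-order} with $a=a_k$ in cases 1 and 2, and in case 3 with $b_l>0$. In case 3 with $b_l<0$ we have $r\ge k>3$ and $h<0$, so it follows from Theorem \ref{thm-flat}. The proof of that theorem does not use this corollary.

For (ii), let $\vp$ be given by Theorem \ref{thm-order} and put $\Phi=\mathrm{id}+\vp$. We solve the Abel equation for $\Phi$ by the classical limit procedure (see \cite{Sz}). Since $\tau=\sigma-1$, we have $u_n=O\big((x_n-x_{n+1})x_n^{\varepsilon-1}\big)$, and so $\sum u_n<\infty$.

In the coordinates $X=(x-x_n)/y_n$, the map $\Phi:I_n\to I_{n+1}$ is $\Psi_n=\mathrm{id}+\omega_n\phi_n$. Let $\Xi_{n,j}=\Psi_{j-1}\circ\dots\circ\Psi_n$. Then
\[
\Xi_{n,j}'=\prod_{n\le i<j}(1+O(u_i)),\qquad \Xi_{n,j+1}-\Xi_{n,j}=\omega_j\,\phi_j\circ\Xi_{n,j}.
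\]
If the derivatives of $\Xi_{n,j}$ of order less than $i$ are bounded in $j$, the chain rule gives
\[
|\Xi_{n,j+1}-\Xi_{n,j}|_i\le Mu_j(1+|\Xi_{n,j}|_i).
\]
By induction on $i\le r$, the maps $\Xi_{n,j}$ converge in $C^r$, as $j\to\infty$, to a diffeomorphism $\Xi_n$ of $[0,1]$. Moreover $\Xi_n=\Xi_{n+1}\circ\Psi_n$, and $\Xi_n'\to1$ uniformly.

Define $A(x)=n+\Xi_n((x-x_n)/y_n)$ on $I_n$. On $I_n\cup I_{n+1}$, the $C^r$ functions $n+(\Phi^{j-n}(x)-x_j)/y_j$ converge to $A$, in the $C^r$ norm of each of the two intervals. Hence $A$ is $C^r$, and
\[
A\circ\Phi=A+1,\qquad A'(x)\sim\frac{1}{vx^\sigma}.
\]
If $r=\infty$, the argument applies near $0$ for each finite order, and the Abel equation propagates the smoothness.

The same construction applies to $R$ along one of its orbits $(t_n)$, because the rescaled maps are then $O(t_n^{2N-2})$-close to the identity and $\sum t_n^{2N-2}<\infty$. It gives a smooth function $A_R$ with $A_R\circ R=A_R+1$ and $A_R'(t)\sim d/(vt^N)$. Since $N=d\tau+1$, integration yields
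\[
A(x)\sim \frac{x^{-\tau}}{|v|\tau},\qquad A_R(t)\sim\frac{t^{-d\tau}}{|v|\tau}.
\]
Thus $\zeta=A^{-1}\circ A_R$ satisfies $\Phi\circ\zeta=\zeta\circ R$, $\zeta(t)\sim t^d$ and $\zeta'(t)\sim d\,t^{d-1}$. We take $H=(\zeta,\vp\circ\zeta)$. \qed

\section{The case of arbitrary order}\label{sec-flat}

We use Glaeser's inequality \cite{Gl} in the following form. If $g$ has constant sign for small $x>0$, then
\begin{equation}\label{gla}
|g'(x)|\le M\sqrt{|g(x)|}\qquad\text{for small }x>0 .
\end{equation}
To see this, extend $|g|$ by zero to $x<0$. The extension has Lipschitz derivative, and it suffices to minimize over $t$ in $0\le|g|(x+t)\le|g|(x)+|g|'(x)t+Mt^2$.

Since $\det DF(x,0)=1+h(x)-g'(x)$, the last assertion of Theorem \ref{thm-flat} follows from \eqref{gla}.

Under \eqref{sign}, the argument for \eqref{neg} still applies. By \eqref{tay}, along an orbit in $\Ws$,
\begin{equation}\label{Lam}
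m_n=h(x_n)-\Lambda_n+O(|y_n|),\qquad q_n=h(x_n)+O(|y_n|),\qquad \Lambda_n:=\frac{g(x_n)}{|y_n|}>0 .
\end{equation}
Also $\sum_{j\ge n}|y_j|=x_n$. The following estimates, proved in Section \ref{sec-tech}, take the place of \eqref{asym}.

\begin{lemma}\label{lem-flat}
Assume the hypotheses of Theorem \ref{thm-flat} and $g''(0)=0$. Along every orbit in $\Ws$,
\[
m_n\le M|y_n|,\qquad p_n=O(|y_n|),\qquad \Lambda_n+|m_n|=O(|y_n|^{1/2}).
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm-flat}]
If $g''(0)>0$, apply Theorem \ref{thm-order} with $\sigma=3/2$, $\tau=1/2$ and $b=0$. Assume then that $g''(0)=0$. Let $\MO$ be the class of all orbits tending to the origin with $x_n>0$ for large $n$.

Lemma \ref{lem-waz} applies with $\sigma=1$, $V_-=-1/2$ and $V_+=0$. Indeed, $g>0$, and $V\circ F=-1+o(1)$ on the lower boundary. Along the resulting orbit $x_n$ is nonincreasing, so the orbit converges to a fixed point $(x_*,0)$. Since $g(x_*)=0$, we have $x_*=0$. Thus $\MO$ is nonempty.

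Take any orbit in $\MO$. Here $\alpha=1$. By \eqref{dm}, \eqref{Lam} and Lemma \ref{lem-flat},
\[
m_{n+1}-m_n=O(|y_n|),\qquad \theta_n=\frac{1+m_n}{1+\Lambda_n+O(|y_n|)}\le1+M|y_n| .
\]
Put $u_n=|y_n|(1+\sqrt{x_n})$. Then (H1) holds, and (H3) holds because $\sum|y_n|<\infty$. From $|y_{n+1}|\le|y_n|(1+M|y_n|)$ and $\sqrt{x_{n+1}}\le\sqrt{x_n}-|y_n|/(2\sqrt{x_n})$ we obtain
\[
u_n-\theta_nu_{n+1}\ge y_n^2\Big(\frac1{2\sqrt{x_n}}-M\Big),
\]
which gives (H2). Proposition \ref{prop} provides a stable graph. On $I_n$ we have $\vp'=m_n+O(|y_n|)$, so by \eqref{Lam}
\begin{equation}\label{slope}
\vp'(x)\le h(x)+M|\vp(x)| .
\end{equation}

Let $\vp_1,\vp_2$ define two such graphs, and suppose that $\vp_1(x)<\vp_2(x)$ at some small $x$. Apply \eqref{nu} with $\vp=\vp_2$ along the orbit $(x_n,y_n)$ of $(x,\vp_1(x))$. While $\nu<0$ we have $|\vp_2(x_n)|<|y_n|$, so $|\vp_2|\le2|y_n|$ on the interval defining $\bar\mu$. Then \eqref{slope} gives $\bar\mu\le h(x_n)+M|y_n|$, whereas $\bar q\ge h(x_n)-M|y_n|$.

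The factor in \eqref{nu} is thus at least $1-M|y_n|>0$. As $\sum|y_n|<\infty$, $\nu$ stays negative and bounded away from zero. This contradicts the convergence of the orbit to the origin. So the graphs agree near $0$, and Lemma \ref{lem-glue} ends the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-area}]
If $\varrho$ is the density, then $\det DF=\varrho/\varrho\circ F$, which is $1+O(|g(x)|)$ at $(x,0)$. Hence $h=g'+O(|g|)$, and $|h|\le M\sqrt{|g|}$ by \eqref{gla}. If $g>0$, Theorem \ref{thm-flat} applies.

If $g<0$, an orbit in $\Ws$ has $y_n<0$ for some $n$, and then for all later $n$ by \eqref{tay}. Moreover
\[
m_n\ge\frac{|g(x_n)|}{|y_n|}-M\sqrt{|g(x_n)|}-M|y_n|\ge-M|y_n| .
\]
Since $\sum|y_n|<\infty$, the sequence $|y_n|$ is bounded away from zero, which is absurd.
\end{proof}

\section{The counterexamples}\label{sec-ex}

\subsection{Conjugate points}

For a point $z$ and a vector $e$, write $DF^n(z)e=(\xi_n,\eta_n)$. We say that $z$ \emph{has no conjugate points} up to time $L$ if $\xi_n\ge0$ for $0\le n\le L$, for some unit vector $e$. For finite $L$ this is a closed condition on $z$.

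A point of a stable graph has no conjugate points up to time $\infty$. Indeed, the dynamics on the graph is continuous and injective and moves every point towards the origin, so it preserves the order. One can then take for $e$ a limit of unit secants drawn from $z$ to the right.

Let $F$ have a $C^1$ stable graph $y=\vp(x)$ containing an orbit $(z_n)$. Let $\tilde F$ be a map of the form \eqref{red} with the same orbit and
\begin{equation}\label{pert}
D\tilde F(z_n)=DF(z_n)-\beta_n\begin{pmatrix}0&0\\1&1\end{pmatrix},\qquad\beta_n\ge0 .
\end{equation}
Consider a nonzero solution $(\xi_n,\eta_n)$ of the linearization of $\tilde F$ along the orbit, with $\xi_n\ge0$ for $n'\le n\le n''$. By the Cayley--Hamilton theorem, $\xi_n=0$ implies $\xi_{n+1}=-\det D\tilde F(z_{n-1})\,\xi_{n-1}$. Two consecutive $\xi_n$ cannot vanish, so $\xi_n>0$ for $n'<n<n''$. Put
\[
\nu_n=\frac{\eta_n}{\xi_n}-\vp'(x_n),\qquad t_n=1+\vp'(x_n),\qquad \lambda_n=1+q_n-\vp'(x_{n+1}),
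\]
where $q_n$ refers to $F$. Since $DF$ preserves the tangent direction of the graph,
\begin{equation}\label{ric}
t_n+\nu_n=\frac{\xi_{n+1}}{\xi_n}>0,\qquad \nu_{n+1}=\frac{\lambda_n\nu_n}{t_n+\nu_n}-\beta_n,\qquad n'<n<n''-1 .
\end{equation}
Below, $\chi$ is a $C^\infty$ function supported in $[-1/4,1/4]$ and equal to $1$ near $0$.

\subsection{Proof of Theorem \ref{thm-sharp} (i) and (ii)}

Let $(z_n)$ be an orbit on the graph given by Theorem \ref{thm-order}, and let $\MC$ be as in Section \ref{sec-order}. We fix a large constant $B$ and then choose large indices $n_1<n_2<\cdots$ inductively. Put
\[
\gamma_j=Bx_{n_j}^\tau\le1,\qquad L_j=\lceil200/\gamma_j\rceil,\qquad n_j'=n_j+L_j+1,
\]
and require $n_{j+1}>n_j'+2$. Let $\beta_n=\gamma_j^2$ for $n_j\le n<n_j+L_j$, and $\beta_n=0$ for all other $n$.

We have $y_n=O(x_n^{1+\tau})$ and $t_n,\lambda_n=1+O(x_n^\tau)$. So, for $B$ large and $n_j\le n\le n_j'$,
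\[
x_n\ge x_{n_j}/2,\qquad |t_n-1|+|\lambda_n-1|\le\gamma_j/4 .
\]
Define
\[
w(s)=-\sum_n\beta_n\,(s-x_{n+1})\,\chi\Big(\frac{s-x_{n+1}}{y_n}\Big).
\]
The terms have disjoint supports, and the $n$-th one has seminorms $|\cdot|_t=O(\beta_n|y_n|^{1-t})$. Since $\beta_n=O(x_n^{2\tau})=O(|y_n|^{r_*-1})$, the function $w$ has the stated regularity. Also $w(s)=O(s^{\sigma+2\tau})$ and $w'(s)=O(s^{2\tau})$. Hence the map $\tilde F$ defined by $f(x,y)+w(x+y)$ satisfies \eqref{asym}. It has $(z_n)$ as an orbit, and \eqref{pert} holds.

\smallskip\noindent\emph{The point $z_{n_j}$ has conjugate points for $\tilde F$ by time $L_j$.}
Suppose not, and write $\gamma=\gamma_j$. By \eqref{ric}, for $n_j+2\le n\le n_j+L_j-2$ we have $|\nu_n|<2$ and
\[
\nu_n-\nu_{n+1}=\gamma^2+\frac{\nu_n^2+(t_n-\lambda_n)\nu_n}{t_n+\nu_n}\ge\frac{\gamma^2+\nu_n^2}{8}.
\]
To check the inequality, note that the denominator is at most $4$. If $\nu_n\ge-1/2$, it is at least $1/4$ and the numerator is at least $\nu_n^2/2-\gamma^2/32$. If $\nu_n<-1/2$, the numerator is at least $\nu_n^2/2$.

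On the interval of length $(\gamma^2+\nu_n^2)/8$ with right endpoint $\nu_n$ we have $\gamma^2+\nu^2\le5(\gamma^2+\nu_n^2)$. Therefore
\[
\int_{\nu_{n+1}}^{\nu_n}\frac{d\nu}{\gamma^2+\nu^2}\ge\frac1{40}.
\]
Summing gives $(L_j-3)/40\le\pi/\gamma$, contrary to the choice of $L_j$.

In particular, no stable graph of $\tilde F$ contains the tail of $(z_n)$. Since this tail lies in the set $\Ws$ of $\tilde F$, that set is not a stable graph.

\smallskip\noindent\emph{Choice of $n_{j+1}$.}
All points in a small neighborhood $U_j$ of $z_{n_j}$ have conjugate points by time $L_j$. We can choose $U_j$, and the neighborhood $U_j'=\tilde F^{L_j+1}(U_j)$ of $z_{n_j'}$, independently of the terms of $w$ with $n\ge n_{j+1}$.

By Theorem \ref{thm-order}, $z_{n_j'}$ is the only point of the segment $\MC\cap\{x=x_{n_j'}\}$ whose $F$-orbit stays in $\MC$. By compactness, the points of the segment outside $U_j'$ leave $\MC$ after a bounded number of iterates of $F$. Until then $x+y$ is at most $x_{n_j'}$ and is bounded below by a positive number. Take $n_{j+1}$ so large that all the later terms of $w$ are supported to the left of this number. Then these points also leave $\MC$ under $\tilde F$.

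A stable graph $y=(v+o(1))x^\sigma$ of $\tilde F$ would lie in $\MC$ near the origin, so it would meet $U_j'$ for all large $j$. Near the origin a stable graph is also backward invariant, so it would meet $U_j$. This is impossible, and (i) is proved.

For (ii), apply the construction to $f=(x+y)^k$, with $3-4/(k+1)>r$. The new nonlinear term is $\tilde g(x+y)$, where $\tilde g(s)=s^k+w(s)\sim s^k$. So $\det D\tilde F=1$ and the fixed point is isolated. Finally $\tilde h=\tilde g'=O(x^{k-1})$, which gives \eqref{sign}. \qed

\subsection{Proof of Theorem \ref{thm-sharp} (iii)}

Let $\vp(x)=-e^{-1/x}\sin^2(\pi/x)-e^{-1/x^2}$ for $x>0$, and $\vp(x)=0$ for $x\le0$. Define
\[
m(x)=\int_0^1\vp'(x+s\vp(x))\,ds,\qquad f(x,y)=\vp(x)^2+\big(m(x)-\vp(x)\big)y .
\]
Then $f$ is $C^\infty$, $g=\vp^2>0$ for $x>0$, and $f(x,\vp(x))=\vp(x+\vp(x))-\vp(x)$. Thus $y=\vp(x)$ is a stable graph. Fix an orbit $(z_n)$ on it.

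Since $\vp''$ is bounded, $t_n=(1+m_n)(1+O(|y_n|))$ and $\lambda_n=1+O(|y_n|)$. As $\sum|y_n|<\infty$,
\[
\mathcal T_n:=\prod_{i<n}t_i\asymp|y_n|,\qquad \mathcal L_n:=\prod_{i<n}\lambda_i\asymp1,
\]
where $\asymp$ means that the ratio is bounded above and below by positive constants.

For $j$ large choose $n_j<i_j$ with $1/j\in I_{n_j}$ and $1/(j+\frac12)\in I_{i_j}$. Then $|y_{n_j}|\le2e^{-j^2}$ and $|y_{i_j}|\asymp e^{-j}$. Put $\beta_{i_j}=\exp(-j^{3/2})$, and $\beta_n=0$ for all other $n$. Let $\tilde F$ be defined by
\[
\tilde f=f-\sum_n\beta_n\,(x+y-x_{n+1})\,\chi\Big(\frac{x-x_n}{y_n}\Big)\chi\Big(\frac{y-y_n}{y_n}\Big).
\]
For every $t$, the $C^t$ norm of the term $n=i_j$ is $O(\exp(tj-j^{3/2}))$, so $\tilde f$ is $C^\infty$. The supports avoid the axis $y=0$, so $g$ is unchanged. Moreover $(z_n)$ is an orbit of $\tilde F$, and \eqref{pert} holds.

If the set $\Ws$ of $\tilde F$ were a stable graph, \eqref{ric} would hold for all large $n$. In terms of $\hat\nu_n=\nu_n\mathcal T_n/\mathcal L_n$ and $d_n=\mathcal L_n/\mathcal T_{n+1}\asymp1/|y_n|$, it reads
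\[
1+d_n\hat\nu_n>0,\qquad \hat\nu_{n+1}=\frac{\hat\nu_n}{1+d_n\hat\nu_n}-\beta_n\frac{\mathcal T_{n+1}}{\mathcal L_{n+1}} .
\]
So $\hat\nu_n$ is nonincreasing. Since $d_n\to\infty$, the first inequality forces $\hat\nu_n\ge0$ for all large $n$. But $\hat\nu_{i_j}\le\hat\nu_{n_j+1}<1/d_{n_j}\le Me^{-j^2}$, and hence
\[
\hat\nu_{i_j+1}\le Me^{-j^2}-M^{-1}\exp(-j^{3/2}-j)<0
\]
for large $j$. This is a contradiction. \qed

\section{Proofs of the technical results}\label{sec-tech}

In the first two proofs we omit the index $n$ in $u_n$, $\theta_n$, $\omega_n$, $E_n$ and $T_n$.

\begin{proof}[Proof of Lemma \ref{lem-C1}]
By (H1), the coefficients of $\kappa_n$ and $\kappa_{n+1}$ are $O(u)$, so $|\psi|_1=O(u)$. The maps $G_n$ fix $(0,0)$ and $(1,0)$, and converge in $C^1(Q)$ to the shear $(X+Z,Z)$. Hence, for large $n$, the preimage of the graph of $\psi$ is a $C^r$ arc that joins these two points and has nearly horizontal tangent. It is the graph of a function $\phi$, the map $\Psi$ is a diffeomorphism, and \eqref{inv} holds.

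Differentiating \eqref{inv} we find
\begin{equation}\label{d1}
\lambda\,\phi'=\psi'\circ\Psi-\partial_XE(\cdot,\phi),\qquad
\lambda:=\theta^{-1}+\partial_ZE(\cdot,\phi)-\omega\,\psi'\circ\Psi=\theta^{-1}+O(u).
\end{equation}
By \eqref{E1}, $\phi$ and $\phi'$ are $O(u)$. Then \eqref{E2} turns \eqref{d1} into
\begin{equation}\label{a1}
\psi'\circ\Psi=\theta^{-1}\phi'+\partial_XT(\cdot,0)+O(u^2).
\end{equation}

On the other hand, $G_n$ sends the three points $\Pi_n^{-1}(z_{n+i})$, $i=0,1,2$, of the graph of $\kappa_n$ to points of the graph of $\kappa_{n+1}$. That is,
\[
\kappa_{n+1}\big(X+\omega\kappa_n(X)\big)=\theta^{-1}\kappa_n(X)+E(X,\kappa_n(X)),\qquad X=0,\ 1,\ 2+m_n .
\]
So the polynomial $\kappa_{n+1}-\theta^{-1}\kappa_n-T(\cdot,0)$, of degree at most two, is $O(u^2)$ at three uniformly separated points. Its coefficients are therefore $O(u^2)$. As $\kappa_{n+1}'\circ\Psi=\kappa_{n+1}'+O(u^2)$, we get
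\begin{equation}\label{a2}
\kappa_{n+1}'\circ\Psi=\theta^{-1}\kappa_n'+\partial_XT(\cdot,0)+O(u^2).
\end{equation}
Subtracting \eqref{a2} from \eqref{a1} gives \eqref{estC1}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-Cr}]
Let $\MN=u+|\phi|_r+|\psi|_r$, and assign to an order $t\in[1,r]$ the weight $\varpi=(t-1)/(r-1)$. Apply the interpolation inequality for H\"older norms on $[0,1]$ (see \cite[Theorem A.5]{Ho}) to $\phi'$ and $\psi'$, which are $O(u)$. It gives
\begin{equation}\label{int}
|\phi|_t+|\psi|_t\le Mu^{1-\varpi}\MN^{\varpi},\qquad 1\le t\le r .
\end{equation}
By \eqref{E1}, the same bound holds for $|E|_t$. Consequently, \emph{a product of at least two such seminorms, whose weights add up to $1$, is $O(u\MN)$}. We will show that
\begin{equation}\label{goal}
|\phi|_r\le\theta(1+Mu)|\psi|_r+Mu\MN .
\end{equation}
Absorbing the term $Mu|\phi|_r$ into the left-hand side then gives \eqref{estCr}.

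If $r<2$, divide \eqref{d1} by $\lambda$ and take H\"older seminorms of exponent $r-1$. The seminorm of $\psi'\circ\Psi$ is at most $(1+Mu)|\psi|_r$, that of $\partial_XE(\cdot,\phi)$ is $O(u^2)$, and that of $1/\lambda$ is $O(\MN)$. The last one multiplies a function that is $O(u)$. This proves \eqref{goal}.

Now let $\ell=[r]\ge2$. Differentiating \eqref{inv} $\ell$ times,
\begin{equation}\label{fdb}
\phi^{(\ell)}=\lambda^{-1}\big((\Psi')^\ell\,\psi^{(\ell)}\circ\Psi+S\big).
\end{equation}
By the formula of Fa\`a di Bruno, $S$ is a sum, with bounded coefficients, of terms
\[
(\phi')^{i_0}\cdot Y\cdot\phi^{(i_1)}\cdots\phi^{(i_p)},\qquad i_0,p\ge0,\quad 2\le i_1,\dots,i_p<\ell .
\]
Here $Y$ is either $\psi^{(i)}\circ\Psi$ with $2\le i<\ell$, or a partial derivative of $E$ of order $i$ at $(X,\phi(X))$ with $2\le i\le\ell$. The orders satisfy
\[
(i-1)+(i_1-1)+\dots+(i_p-1)=\ell-1 .
\]
In particular, $p=0$ only when $Y$ is a derivative of $E$ of order $\ell$.

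If $r=\ell$, the terms with $p=0$ are $O(u^2)$ by \eqref{E1}, and the others are $O(u\MN)$. This proves \eqref{goal}. The last assertions of the lemma follow with $\mathcal A=(\Psi')^\ell/\lambda$ and $\mathcal B=S/\lambda$. Indeed, these involve only derivatives of $\phi$ and $\psi$ of order less than $r$, and the uniformly continuous derivatives of $E$.

If $r>\ell$, take the H\"older seminorm of exponent $r-\ell$ in \eqref{fdb}. By the Leibniz rule it falls on one factor at a time.
\begin{itemize}
\item On $\psi^{(\ell)}\circ\Psi$ it contributes at most $\theta(1+Mu)|\psi|_r$.
\item On a derivative of $E$ of order $\ell$ it contributes $O(u^2)$.
\item On any other derivative of order at least two, it raises that order by $r-\ell$.
\item On $1/\lambda$, $\Psi'$ or $\phi'$ it produces an additional factor, bounded as in \eqref{int} with $t=1+r-\ell$.
\end{itemize}
In the last two situations we obtain at least two factors of total weight $1$, hence a term $O(u\MN)$. This proves \eqref{goal}.
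\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-flat}]
By \eqref{sign}, $h(x_n)\le M\sqrt{\Lambda_n|y_n|}\le\Lambda_n/2+M|y_n|$. So \eqref{Lam} gives
\begin{equation}\label{mup}
-1<m_n\le-\Lambda_n/2+M|y_n| .
\end{equation}
This proves the first estimate. It also shows that $|y_j|\le e^{Mx_n}|y_n|\le2|y_n|$ for $j\ge n$ and $n$ large.

Next, by \eqref{mup},
\[
y_j^2-y_{j+1}^2=-m_j(2+m_j)\,y_j^2\ge(-m_j-M|y_j|)\,y_j^2\ge\tfrac12\,g(x_j)|y_j|-M|y_j|^3 .
\]
Summing over $j\ge n$ gives $\sum_{j\ge n}g(x_j)|y_j|\le My_n^2$. By \eqref{gla}, $\sqrt g$ is Lipschitz, so $g\le2g(x_j)+My_j^2$ on $I_j$. Hence
\begin{equation}\label{energy}
\int_0^{x_n}g(x)\,dx\le My_n^2 .
\end{equation}

Extend $g|_{x\ge0}$ by zero to $x<0$. Since $g''(0)=0$, the extension is nonnegative and has Lipschitz second derivative. Let $t=|y_n|^{1/2}$, and let $\pi_n$ be the Taylor polynomial of degree two of $\xi\mapsto g(x_n-\xi)$. By \eqref{energy}, $\int_0^t|\pi_n|\le Mt^4$. All norms on polynomials of degree two are equivalent, so after scaling we get
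\[
g(x_n)\,t+|g'(x_n)|\,t^2\le Mt^4 .
\]
Thus $\Lambda_n=O(|y_n|^{1/2})$ and $p_n=g'(x_n)+O(|y_n|)=O(|y_n|)$.

In view of \eqref{Lam} and \eqref{mup}, it remains to show that $h(x_n)\ge-K|y_n|^{1/2}$ for some constant $K$. Let $L$ be a Lipschitz constant for $h$, and suppose that $\eta:=-h(x_n)>K|y_n|^{1/2}$ with $K$ large. Since $h(0)=0$, the interval $J=[x_n-\eta/(2L),\,x_n]$ is contained in $[x_n/2,x_n]$. On $J$ we have $h\le-\eta/2$.

As long as $x_j\in J$, $j\ge n$, we get $m_j\le-\eta/2+M|y_n|\le-\eta/4$. The total displacement is therefore at most
\[
\frac{4|y_n|}{\eta}<\frac{4\eta}{K^2}<\frac{\eta}{2L}.
\]
So $x_j$ never leaves $J$, which contradicts $x_j\to0$.
\end{proof}

\section{Conclusions}

The differentiability needed for a stable curve at a nilpotent parabolic point stays bounded as the point becomes more degenerate. Under the asymptotic hypotheses \eqref{asym}, the curve exists and is as smooth as the map, away from the fixed point, for every $r>1+2\tau/\sigma$. At that value it can be destroyed. In particular, the restrictions on $r$ in \cite{CF1} are unnecessary.

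For area-preserving maps with an isolated fixed point, three derivatives suffice with no assumption on the order of degeneracy, and fewer do not. For general maps, positivity of $f(x,0)$ suffices when $f(x,0)$ has a nonzero Taylor coefficient, but not in the flat case.

We have not studied the smoothness of the curve at the fixed point beyond $C^1$, for which see \cite{Fo,ZZ}, nor the case of a double root of $P$.

\end{document}
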